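\documentclass[11pt]{amsart}
\usepackage{amsmath, amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\ddb}{\sqrt{-1}\,\partial\overline{\partial}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Log}{\operatorname{Log}}
\numberwithin{equation}{section}

\title[A short proof of collapsing]{A short proof of the collapsing of negative K\"ahler-Einstein metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In this paper, we give a short proof of a theorem of Y.~Zhang. Along a simple toroidal degeneration of canonically polarized manifolds with $\mathbb{Q}$-factorial total space, the K\"ahler-Einstein metrics collapse to complete Riemannian manifolds, and the limit at a zero dimensional stratum is the Cheng-Yau metric on a simplex. The proof needs neither the curvature nor the asymptotics of a background metric. Its main step is one application of the maximum principle, which compares the K\"ahler-Einstein metric with products of Poincar\'e metrics in all charts at once.
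\end{abstract}

\maketitle

\section{Introduction}

A projective manifold with ample canonical bundle is called canonically polarized. By the theorem of Aubin and Yau \cite{Au,Yau}, it carries exactly one K\"ahler metric $\omega$ with ${\rm Ric}(\omega)=-\omega$. This paper concerns the behaviour of that metric when the manifold degenerates.

By a canonically polarized degeneration we mean a proper flat morphism $\pi:\mathcal{X}\rightarrow\Delta$ from a normal Gorenstein variety of dimension $n+1$ to a disc, such that $\mathcal{K}_{\mathcal{X}/\Delta}$ is relatively ample and $X_t=\pi^{-1}(t)$ is smooth for $t\neq0$. We write $\omega_t$ for the K\"ahler-Einstein metric of $X_t$, and $X_{0,i}$ for the irreducible components of $X_0$. For a non-empty set $I$ of indices, put
$$X_{0,I}=\bigcap_{i\in I}X_{0,i},\qquad X_{0,I}^{o}=X_{0,I}\setminus\bigcup_{i\notin I}X_{0,i}.$$

Tian \cite{Tian} proved that $\omega_t$ converges to a complete K\"ahler-Einstein metric on the regular part of $X_0$, when $X_0$ has normal crossings and no triple intersections. Leung and Lu \cite{LL} and Ruan \cite{R1} allowed arbitrary normal crossings, and Ruan \cite{R2} treated toroidal degenerations. Motivated by the metric form of the SYZ conjecture, Zhang \cite{Z} then described the limits based at the other strata, where the metrics collapse. For normal crossings, his result reads as follows.

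\begin{theorem}[Zhang]\label{thm01}
Suppose that $\mathcal{X}$ is smooth and that $X_0$ is a reduced simple normal crossing divisor. For each $p_0\in X_{0,I}^o$ there are points $p_t\in X_t$ tending to $p_0$ such that, along a sequence $t\rightarrow0$, the pointed Gromov-Hausdorff limit of $(X_t,\omega_t,p_t)$ is a complete Riemannian manifold of dimension $2n+1-\sharp I$. When $\sharp I=n+1$, the limit is an open $n$-simplex with the Hessian metric of a convex function $\phi$ which solves $\det D^2\phi=\kappa e^{2\phi}$, $\kappa>0$, and tends to $+\infty$ at the boundary.
\end{theorem}

We give a simpler proof of Zhang's general result, stated below as Theorem \ref{main}. The argument in \cite{Z} has four technical ingredients: a uniform curvature bound for a background metric, for which it refers to \cite[Section 3]{R1} and \cite[Section 4]{R2}; the computation of the smooth limits of that metric and of its volume form; the assembly of local limits along the whole stratum; and the uniqueness theorem for complete K\"ahler-Einstein metrics. The recent work \cite{Sun} uses Zhang's estimates in the same form, and we know of no other proof. We dispense with all four ingredients, for the following reasons.
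\begin{itemize}
\item[i)] For the second order estimate, it is enough that the background metric be \emph{uniformly equivalent}, in each chart, to a metric of non-positive curvature. Products of Poincar\'e metrics serve this purpose (Proposition \ref{prop}).
\item[ii)] In logarithmic coordinates these products do not depend on $t$, and a K\"ahler-Einstein metric has the logarithm of its own volume form as a potential. So the background metric plays no role in passing to the limit (Lemma \ref{le2}).
\item[iii)] A Gromov-Hausdorff limit is complete from the start, and being a Riemannian manifold is a local property. A Lipschitz bound places every point of the limit in some chart, and it suffices to examine one chart at a time.
\item[iv)] On a simplex, uniqueness follows by dilation (Lemma \ref{uniq}).
\end{itemize}

Several parts of the proof come from earlier work. The background metric and its $C^0$-estimate are Ruan's \cite{R1}, in the form used by Zhang. The logarithmic covering, and the passage from periodicity to translation invariance, are from \cite{Z}. The use of the Chern-Lu inequality for second order estimates goes back to Bando and Kobayashi; see \cite[Section 7]{JMR}. Other ways around the curvature of a reference metric were found for cone singularities in \cite{GP,DS}. Patching by a maximum of cut-off functions is the device of Richberg \cite{Ri}, which we apply to the test function of the estimate. Lemma \ref{le3} is an elementary case of Fukaya's equivariant convergence \cite{Fu}.

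Apart from the existence of the metrics in the statement and basic toric geometry, we use only the Chern-Lu inequality, interior elliptic regularity, Gromov's precompactness theorem and the Myers-Steenrod theorem.

The paper is organized as follows. Section 2 sets up the semi-flat metrics and the toric charts, and states the main theorem. Section 3.1 proves the uniform estimate, and Section 3.2 deduces the theorem from it.

\section{Main Theorem}

Throughout, $|t|$ is small and constants are independent of $t$. The relation $A\asymp A'$ means $C^{-1}A'\leq A\leq CA'$ for such a constant $C$. For a $(1,0)$-form $\eta$ we abbreviate $[\eta]=\sqrt{-1}\,\eta\wedge\overline{\eta}$. The K\"ahler form $\frac12[dw]$ corresponds to the Riemannian metric $|dw|^2$.

\subsection{Semi-flat K\"ahler-Einstein metric}

Consider the open $s$-simplex and the tube over it,
\begin{align*}
B&=\{x\in\mathbb{R}^{s+1}\mid x_0+\cdots+x_s=1,\ x_j>0\},\\
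T&=\{w=x+\sqrt{-1}\theta\in\mathbb{C}^{s+1}\mid x\in B,\ \theta_0+\cdots+\theta_s=0\}.
\end{align*}
We use $x_1,\dots,x_s$ and $w_1,\dots,w_s$ as coordinates on them.

\begin{theorem}[Cheng-Yau {\cite[Theorem 4.4]{CY}}]\label{CY}
For each $\kappa>0$, the problem
\begin{equation}\label{rma}
\det D^2\phi=\kappa e^{2\phi}\ \text{ on }B,\qquad \phi\rightarrow+\infty\ \text{ at }\partial B,
\end{equation}
has a smooth convex solution, and its Hessian metric $g_B=\sum\phi_{jk}dx_jdx_k$ is complete.
\end{theorem}

The next lemma is proved by the classical scaling argument for boundary blow-up problems.

\begin{lemma}\label{uniq}
The smooth convex solution of \eqref{rma} is unique.
\end{lemma}

\begin{proof}
Let $\phi,\psi$ be solutions, and move the origin to a point of $B$. For $0<\lambda<1$, the function $\phi_\lambda(x)=\phi(\lambda x)+s\log\lambda$ solves the same equation and is smooth on $\overline{B}$. Hence $\psi-\phi_\lambda$ has a minimum in $B$. At that point $D^2\psi\geq D^2\phi_\lambda\geq0$, so $\psi\geq\phi_\lambda$ there by the equation, and therefore everywhere. Let $\lambda\rightarrow1$, and then exchange $\phi$ and $\psi$.
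\end{proof}

Changing $\kappa$ or the affine coordinates only adds a constant to $\phi$, so $g_B$ depends on neither. We take $\kappa=1$. The semi-flat K\"ahler-Einstein metric on $T$ is
$$\omega^{sf}=2\ddb\phi=\frac{\sqrt{-1}}{2}\sum_{j,k=1}^s\phi_{jk}\,dw_j\wedge d\overline{w}_k .$$
Its Riemannian metric is $\sum\phi_{jk}(dx_jdx_k+d\theta_jd\theta_k)$.

\subsection{Toroidal degeneration}

Following \cite{Z}, we call $\pi$ simple toroidal if two conditions hold. First, $\mathcal{X}$ is locally isomorphic to an open subset of an affine toric variety $\mathcal{Y}_\sigma$, $\sigma\subset N_{\mathbb{R}}$, in such a way that $\pi$ is a character $\mathcal{Z}^{u}$ with $\langle u,v\rangle=1$ for the primitive generator $v$ of each ray of $\sigma$. Second, each non-empty $X_{0,I}$ is connected and normal.

Assume also that $\mathcal{X}$ is $\mathbb{Q}$-factorial, and let $p\in X_{0,I}^o$. We describe $\mathcal{X}$ near $p$; see \cite{Ful} for the toric facts. Replace $\sigma$ by the face whose orbit contains $p$, and let $v_0,\dots,v_s$ be the primitive generators of its rays. The corresponding toric divisors are the branches of $X_0$ at $p$. Since the $X_{0,i}$ are normal, these branches are indexed by $I$, and we label $I=\{0,\dots,s\}$. Each branch is $\mathbb{Q}$-Cartier, so the $v_j$ are linearly independent. As $\langle u,v_0\rangle=1$, the sublattice $N\cap{\rm Span}_{\mathbb{R}}\sigma$ has a complement contained in $\ker u$. Thus $\mathcal{Y}_\sigma=(\mathbb{C}^{s+1}/G)\times(\mathbb{C}^*)^{n-s}$ for a finite group $G$ of diagonal matrices, and $p$ has a neighborhood
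\begin{equation}\label{chart}
U=\big(\{z\in\mathbb{C}^{s+1}\mid |z_j|<\delta\}/G\big)\times D,\qquad \pi=z_0\cdots z_s,
\end{equation}
in which $X_{0,j}=\{z_j=0\}$ for $j\in I$. Here $\delta<1$, and $D\subset\mathbb{C}^{n-s}$ is a ball with coordinates $y_k$. We call $U$ a \emph{chart at $p$} if this description extends to a neighborhood of the compact set $\overline{U}$ which misses $X_{0,i}$ for all $i\notin I$.

In particular, $\dim_{\mathbb{C}}X_{0,I}=n-s$. The cell of the dual intersection complex attached to $X_{0,I}$ is $\overline{B}_I=\{v\in\sigma\mid\langle u,v\rangle=1\}$. In the basis $v_0,\dots,v_s$, its interior $B_I$ is the simplex $B$ of Section 2.1. Define
$$\Log_t=\Big(\frac{\log|z_j|}{\log|t|}\Big)_{j\in I}:U\cap X_t\rightarrow B_I,\qquad f_t=(\Log_t,y):U\cap X_t\rightarrow B_I\times D.$$
The formulas
$$z_0=\frac{t}{|t|}\,e^{w_0\log|t|},\qquad z_j=e^{w_j\log|t|}\quad(1\leq j\leq s)$$
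define a holomorphic covering map
$$P_t:\Big\{(w,y)\in T\times D\ \Big|\ \min_j x_j>\frac{\log\delta}{\log|t|}\Big\}\rightarrow U\cap X_t,$$
with $f_t\circ P_t(w,y)=(x,y)$. The domains exhaust $T\times D$ as $t\rightarrow0$. The deck transformations are the translations of $\theta$ by $(\log|t|)^{-1}\Gamma$, where
$$\Gamma=\Big\{\theta\in\mathbb{R}^{s+1}\ \Big|\ \sum\theta_j=0,\ {\rm diag}(e^{\sqrt{-1}\theta_j})\in G\Big\}$$
is a fixed lattice of rank $s$. When $s=n$, the metric $\omega^{sf}$ descends under $P_t$ to the metric $\omega^{sf}_{t,I}=2\ddb(\phi\circ\Log_t)$ on $U\cap X_t$.

\begin{theorem}[{\cite[Theorem 2.4]{Z}}]\label{main}
Let $\pi:\mathcal{X}\rightarrow\Delta$ be a simple toroidal canonically polarized degeneration with $\mathcal{X}$ $\mathbb{Q}$-factorial, and let $p_0\in X_{0,I}^o$. There are points $p_t\in X_t$ tending to $p_0$ in $\mathcal{X}$ with the following properties.
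\begin{itemize}
\item[i)] Every sequence $t\rightarrow0$ has a subsequence along which $(X_t,\omega_t,p_t)$ converges, in the pointed Gromov-Hausdorff sense, to a complete Riemannian manifold $(W,g_W,p_\infty)$ with
$$\dim_{\mathbb{R}}W=\dim_{\mathbb{R}}\overline{B}_I+2\dim_{\mathbb{C}}X_{0,I}.$$
\item[ii)] If $\dim_{\mathbb{C}}X_{0,I}=0$, the whole family converges, and the limit is $(B_I,g_{B_I})$. Moreover, in any chart at $p_0$, for every compact $K\subset B_I$ and every $\nu$,
$$\|\omega_t-\omega^{sf}_{t,I}\|_{C^\nu(\Log_t^{-1}(K),\,\omega^{sf}_{t,I})}\rightarrow0\qquad\text{as }t\rightarrow0.$$
\end{itemize}
\end{theorem}

The last assertion spells out the $C^\nu_{loc}$-convergence of \cite{Z}; compare Lemma 3.3 there. The sets $\Log_t^{-1}(K)$ shrink to $p_0$, so the size of the chart is immaterial. Our proof allows $\sharp I=1$ and does not use the connectedness of the strata, so it also gives Theorem \ref{thm01}.

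\section{Proof of Theorem \ref{main}}

\subsection{Background metric}

After shrinking $\Delta$, sections $\Psi_0,\dots,\Psi_{d}$ of some power $\mathcal{K}_{\mathcal{X}/\Delta}^m$ embed $\mathcal{X}$ in $\mathbb{CP}^{d}\times\Delta$. Then $V_t=(\sum|\Psi_k|^2)^{1/m}$ is a volume form on $X_t$, and $\ddb\log V_t$ is the restriction of the ambient K\"ahler form $\omega^o=\frac1m\omega_{FS}+[dt]$. A function on $\mathcal{X}$ is called smooth if it is locally the restriction of a smooth ambient function. For such a function $h$, the forms $[\partial h]$ and $\pm\ddb h$ are at most $C\omega^o$ on compact sets. From now on we work over a smaller closed disc.

Choose $\mu$ so that every $\mu X_{0,i}$ is Cartier, with defining section $\varsigma_i$, and put $a_i=-\frac1\mu\log\|\varsigma_i\|^2$ for a smooth Hermitian metric on $\mathcal{O}(\mu X_{0,i})$. The function $a_i:\mathcal{X}\rightarrow(-\infty,+\infty]$ is continuous, and is infinite exactly on $X_{0,i}$. Off $X_0$ we have $\pm\ddb a_i\leq C\omega^o$. Adding a large constant to each $a_i$, we may assume that $a_i\geq1$ and $\pm2\sum a_i^{-1}\ddb a_i\leq\frac12\omega^o$. Following \cite{R1}, set
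$$\tilde{V}_t=\frac{(\log|t|^2)^2}{\prod_i a_i^2}\,V_t,\qquad\tilde{\omega}_t=\ddb\log\tilde{V}_t .$$
Since $-\ddb\log a_i=[\partial\log a_i]-a_i^{-1}\ddb a_i$, we have
\begin{equation}\label{bg}
\tilde{\omega}_t\asymp\omega^o+\sum_i[\partial\log a_i]\qquad\text{on }X_t.
\end{equation}

In a chart \eqref{chart}, let $\ell_j=-\log|z_j|^2$, and define a K\"ahler metric on $U\setminus X_0$ by
$$\beta_U=\sum_{j=0}^s\frac{[dz_j/z_j]}{\ell_j^2}+\sum_k[dy_k].$$
It is locally a product of Poincar\'e metrics and a flat metric.

\begin{lemma}\label{le1}
On $U\cap X_t$ we have $\tilde{\omega}_t\asymp\beta_U$ and $\tilde{V}_t\asymp\beta_U^n$.
\end{lemma}

\begin{proof}
For $j\in I$, the function $z_j^{|G|}$ is a local equation of $|G|X_{0,j}$, so $h_j=a_j-\ell_j$ is smooth near $\overline{U}$. For $i\notin I$, $a_i$ itself is smooth there. Thus $a_j\asymp\ell_j$, $a_i\asymp1$, and $[\partial h_j],[\partial a_i]\leq C\omega^o$. As $\partial a_j=-dz_j/z_j+\partial h_j$, \eqref{bg} becomes
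$$\tilde{\omega}_t\asymp\omega^o+\sum_j\ell_j^{-2}[dz_j/z_j].$$
The $y_k$ are holomorphic on $\mathcal{X}$ near $\overline{U}$, the quotient map by $G$ is holomorphic, and $|z_j|\ell_j$ is bounded. These three facts give, in order,
$$\sum[dy_k]\leq C\omega^o\leq C'\Big(\sum[dz_j]+\sum[dy_k]\Big)\leq C''\beta_U,$$
and the first claim follows.

The invariant top form of a toric variety has simple poles along the toric divisors, and $t$ has simple zeros along them. So $\mathcal{K}_{\mathcal{X}}$ is generated near $\overline{U}$ by $dt\wedge\bigwedge_{j=1}^s\frac{dz_j}{z_j}\wedge\bigwedge_k dy_k$. Hence $V_t\asymp\Theta$, where $\Theta=\bigwedge_{j=1}^s[dz_j/z_j]\wedge\bigwedge_k[dy_k]$. On $X_t$ we have $\sum_j dz_j/z_j=0$ and $\sum_j\ell_j=-\log|t|^2$, so
\begin{equation}\label{vol}
\beta_U^n=n!\,\frac{\ell_0^2+\cdots+\ell_s^2}{\ell_0^2\cdots\ell_s^2}\,\Theta\asymp\frac{(\log|t|^2)^2}{\ell_0^2\cdots\ell_s^2}\,\Theta\asymp\tilde{V}_t .
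\end{equation}
\end{proof}

We use the Chern-Lu inequality \cite{Lu} (see also \cite[Section 7]{JMR}) in the following form. Let a K\"ahler manifold with ${\rm Ric}(\omega)\geq-\omega$ be holomorphically immersed in a K\"ahler manifold whose metric $\beta$ has non-positive bisectional curvature. Then $\tr_\omega\ddb\log\tr_\omega\beta\geq-1$. Writing $\Box=\tr_{\omega_t}\ddb$, we get
\begin{equation}\label{CL}
\Box\log\tr_{\omega_t}\beta_U\geq-1\qquad\text{on }U\cap X_t.
\end{equation}

\begin{proposition}\label{prop}
We have $\omega_t\asymp\tilde{\omega}_t$ on $X_t$. Consequently, $\omega_t\asymp\beta_U$ in each chart, and $|d\log a_i|_{\omega_t}\leq C$ for every $i$.
\end{proposition}

\begin{proof}
Choose finitely many charts $U_\alpha$, and smooth functions $0\leq\rho_\alpha\leq1$ with compact support in $U_\alpha$, such that the sets $\{\rho_\alpha=1\}$ cover a neighborhood of $X_0$. They then cover $X_t$, and Lemma \ref{le1} gives $\tilde{\omega}_t^n\asymp\tilde{V}_t$ on all of $X_t$.

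Let $\varphi_t=\log(\omega_t^n/\tilde{V}_t)$. The Einstein equation says that $\omega_t=\tilde{\omega}_t+\ddb\varphi_t$. At a maximum of $\varphi_t$ we have $\omega_t\leq\tilde{\omega}_t$, and at a minimum $\omega_t\geq\tilde{\omega}_t$. Therefore
\begin{equation}\label{c0}
|\varphi_t|\leq C,\qquad\omega_t^n\asymp\tilde{\omega}_t^n .
\end{equation}

Put $\tau=\tr_{\omega_t}\tilde{\omega}_t$ and $\tau_\alpha=\tr_{\omega_t}\beta_{U_\alpha}$. By Lemma \ref{le1} and \eqref{bg}, there are positive constants $b$ and $A$ such that, on every $U_\alpha\cap X_t$,
$$|\log\tau_\alpha-\log\tau|\leq b,\qquad 2b\,\ddb\rho_\alpha\geq-A\,\tilde{\omega}_t .$$
Consider the functions
$$Q_\alpha=\log\tau_\alpha+2b\rho_\alpha-(A+1)\varphi_t\qquad\text{on }U_\alpha\cap X_t .$$
Let $M$ be the largest value that any $Q_\alpha$ takes on the compact set ${\rm supp}\,\rho_\alpha\cap X_t$. At any point of $X_t$ we can choose $\gamma$ with $\rho_\gamma=1$, and so
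\begin{equation}\label{patch}
\log\tau+b-(A+1)\varphi_t\leq Q_\gamma\leq M .
\end{equation}
Where $\rho_\alpha=0$, the function $Q_\alpha$ is at most the left side of \eqref{patch}. Hence $Q_\alpha\leq M$ on the whole open set $U_\alpha\cap X_t$, for every $\alpha$.

It follows that $M$ is an interior maximum of some $Q_\alpha$. At that point, \eqref{CL} and $\Box\varphi_t=n-\tau$ give
$$0\geq\Box Q_\alpha\geq-1-A\tau+(A+1)(\tau-n)=\tau-1-n(A+1).$$
So $\tau$ is bounded at that point, and $M\leq C$ by \eqref{c0}. Now \eqref{patch} bounds $\tau$ everywhere, which means $\tilde{\omega}_t\leq C\omega_t$. The opposite inequality follows from $\omega_t^n\asymp\tilde{\omega}_t^n$. The two consequences come from Lemma \ref{le1} and \eqref{bg}.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

Fix a chart $U$ at a point of $X_{0,I}^o$. Under $P_t$ we have $dz_j/z_j=\log|t|\,dw_j$ and $\ell_j=-2x_j\log|t|$. Hence, by Proposition \ref{prop},
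\begin{equation}\label{model}
P_t^*\omega_t\asymp P_t^*\beta_U=\sum_{j=0}^s\frac{[dw_j]}{4x_j^2}+\sum_k[dy_k]=:\beta_\infty ,
\end{equation}
and $\beta_\infty$ does not depend on $t$.

\begin{lemma}\label{le2}
Every sequence $t\rightarrow0$ has a subsequence along which $P_t^*\omega_t$ converges in $C^\infty_{loc}(T\times D)$. The limit $\omega_\infty$ satisfies ${\rm Ric}(\omega_\infty)=-\omega_\infty$ and $\omega_\infty\asymp\beta_\infty$, and is invariant under all translations of $\theta$.
\end{lemma}

\begin{proof}
Write $P_t^*\omega_t=\sqrt{-1}\sum g_{j\bar{k}}\,d\zeta_j\wedge d\overline{\zeta}_k$ in the coordinates $\zeta=(w_1,\dots,w_s,y)$, and let $v=\log\det(g_{j\bar{k}})$. The Einstein equation is $v_{j\bar{k}}=g_{j\bar{k}}$, so that
$$\det(v_{j\bar{k}})=e^{v}.$$
By \eqref{model}, $v$ and its Euclidean Laplacian are uniformly bounded on compact sets. Hence so is its gradient.

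We apply the complex Evans-Krylov estimate \cite[Theorem 1.1]{W}. It bounds a $C^2$ plurisubharmonic solution of $\det(v_{j\bar k})=F$ on a ball in $C^{2,1/4}$ on the half ball, in terms of upper bounds for $|v|$, the Laplacian of $v$, $1/F$ and $\|F^{1/n}\|_{C^{1/2}}$. Differentiating the equation and using the Schauder estimates, we then bound all derivatives of $v$ on compact sets. This gives a convergent subsequence, and the Einstein equation and \eqref{model} pass to the limit.

Finally, $P_t^*\omega_t$ is invariant under $(\log|t|)^{-1}\Gamma$. Every translation of $\theta$ is a limit of elements of these lattices, so it preserves $\omega_\infty$.
\end{proof}

By this invariance, there is a unique Riemannian metric $\bar{g}$ on $B_I\times D$ for which the projection $(w,y)\mapsto(x,y)$ from $(T\times D,\omega_\infty)$ is a Riemannian submersion. We denote the distances of $\bar g$ and $\omega_t$ by $\bar d$ and $d_t$, and closed metric balls by $\mathbb{B}$.

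\begin{lemma}\label{le3}
Along a subsequence as in Lemma \ref{le2}, let $q_t\in U\cap X_t$ satisfy $f_t(q_t)\rightarrow\xi\in B_I\times D$. If $\mathbb{B}(\xi,4r)$ is compact, then $(\mathbb{B}(q_t,r),d_t,q_t)$ converges to $(\mathbb{B}(\xi,r),\bar d,\xi)$ in the Gromov-Hausdorff sense.
\end{lemma}

\begin{proof}
Let $K=\mathbb{B}(\xi,4r)$. The metric $\omega_\infty$ descends to a metric $\omega_t'$ on $U\cap X_t$, for which $f_t$ is a Riemannian submersion. For small $|t|$, the set $f_t^{-1}(K)$ is the image under $P_t$ of the fixed compact set $K\times\{|\theta|\leq1\}$. So it is compact, $\omega_t=(1+o(1))\omega_t'$ on it, and the fibers of $f_t$ over $K$ are tori of diameter $o(1)$.

Thus $f_t$ multiplies the $\omega_t$-lengths of curves in $f_t^{-1}(K)$ by at most $1+o(1)$. In particular, a curve in $X_t$ of length at most $3r$ starting at $q_t$ cannot leave $f_t^{-1}(K)$. For $q,q'\in\mathbb{B}(q_t,r)$, a minimizing geodesic from $q$ to $q'$ therefore lies in $f_t^{-1}(K)$, and
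$$\bar d(f_t(q),f_t(q'))\leq d_t(q,q')+o(1).$$
Conversely, a minimizing geodesic from $f_t(q)$ to $f_t(q')$ lies in $K$. Its $\omega_t'$-horizontal lift from $q$ has the same length up to $o(1)$, and ends in the fiber of $q'$. Hence
$$d_t(q,q')\leq\bar d(f_t(q),f_t(q'))+o(1).$$
Lifting the geodesics issuing from $f_t(q_t)$ in the same way, we see that $f_t(\mathbb{B}(q_t,r))$ lies between the balls about $\xi$ of radii $r-o(1)$ and $r+o(1)$. All errors are uniform, so the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take a chart at $p_0$ and a point $x^0\in B_I$, and let $p_t=P_t(x^0,y(p_0))$. Then $p_t\rightarrow p_0$, and
\begin{equation}\label{size}
a_j(p_t)\asymp-\log|t|\quad(j\in I),\qquad a_i(p_t)\asymp1\quad(i\notin I).
\end{equation}

i) The Ricci curvature is $-1$. By Gromov's precompactness theorem \cite{Gr}, a subsequence of $(X_t,\omega_t,p_t)$ converges to a complete, locally compact length space $(W,d_W,p_\infty)$. Passing to further subsequences does not change $W$.

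Let $q_\infty\in W$ be the limit of points $q_t\in X_t$. The distances $d_t(p_t,q_t)$ are bounded, and the functions $\log a_i$ are uniformly Lipschitz by Proposition \ref{prop}. So \eqref{size} holds for $q_t$ as well. Since $\pi$ is proper, a subsequence of $q_t$ converges in $\mathcal{X}$ to a point $q_0\in X_0$. We have $a_i(q_0)=+\infty$ exactly when $i\in I$, that is, $q_0\in X_{0,I}^o$.

In a chart at $q_0$, we have $\ell_j(q_t)=a_j(q_t)+O(1)\asymp-\log|t|$ for all $j\in I$. So $\Log_t(q_t)$ stays in a compact subset of $B_I$, while $y(q_t)\rightarrow y(q_0)$. After passing to a subsequence, $f_t(q_t)$ converges to some $\xi\in B_I\times D$, and Lemmas \ref{le2} and \ref{le3} apply. For small $r$, the balls $\mathbb{B}(q_t,r)$ converge both to $\mathbb{B}(q_\infty,r)$ and to $\mathbb{B}(\xi,r)$. These two compact balls are therefore isometric, with their centers corresponding.

Thus every point of $W$ has a neighborhood isometric to an open ball in a smooth Riemannian manifold of dimension $s+2(n-s)$. The transition maps preserve distances, so they are smooth Riemannian isometries by the Myers-Steenrod theorem \cite{MS}. They define a smooth structure and a Riemannian metric $g_W$ on $W$. The distance of $g_W$ and $d_W$ are length metrics which agree locally, so they are equal. In particular $g_W$ is complete, which proves i).

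ii) Now $s=n$. In any chart at $p_0$, let
$$\omega_\infty=\frac{\sqrt{-1}}{2}\sum_{j,k=1}^n h_{j\bar{k}}(x)\,dw_j\wedge d\overline{w}_k$$
be any limit given by Lemma \ref{le2}, and put $\psi=\frac12\log\det(h_{j\bar{k}})$, a function on $B_I$. The Einstein equation reads $\omega_\infty=2\ddb\psi$, that is, $(h_{j\bar{k}})=D^2\psi$. So $\psi$ is convex and $\det D^2\psi=e^{2\psi}$. Since $\omega_\infty\asymp\beta_\infty$, the determinant computed in \eqref{vol} gives
$$e^{2\psi}\asymp\frac{x_0^2+\cdots+x_n^2}{x_0^2\cdots x_n^2},$$
which tends to $+\infty$ at $\partial B_I$. By Lemma \ref{uniq}, $\psi=\phi$. Hence $\omega_\infty=\omega^{sf}$ and $\bar{g}=g_{B_I}$.

The limit does not depend on the subsequence, so
$$P_t^*(\omega_t-\omega^{sf}_{t,I})=P_t^*\omega_t-\omega^{sf}\rightarrow0\qquad\text{in }C^\infty_{loc}(T)\text{ as }t\rightarrow0.$$
For small $|t|$ we have $\Log_t^{-1}(K)=P_t(K\times\{|\theta|\leq1\})$, and the asserted $C^\nu$-convergence follows. Finally, $g_{B_I}$ is complete, so Lemma \ref{le3} applies to $q_t=p_t$ and $\xi=x^0$ with every radius $r$. Thus $(X_t,\omega_t,p_t)$ converges to $(B_I,g_{B_I},x^0)$ as $t\rightarrow0$.
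\end{proof}

\end{document}
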